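\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ddj}{\partial\partial_J}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Krylov type equations and the quaternionic Calabi problem]{Hessian equations of Krylov type on hyperhermitian manifolds and the quaternionic Calabi problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quaternionic Monge--Amp\`ere equation on an arbitrary closed hyperhermitian manifold has a unique continuous solution. This solution is H\"older continuous, and it is smooth outside a closed set of measure zero. Thus the conclusion of the Alesker--Verbitsky conjecture holds on an open set of full measure, with no further hypothesis on the Obata connection. H\"older continuous solutions are also obtained for Hessian equations of Krylov type with a sign-changing coefficient. The key to the regularity is to transplant the solution, near any point, into a problem of small oscillation, for which a second order estimate is available.
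\end{abstract}

\maketitle

\section{Introduction}

Let $(M,I,J,K,g)$ be a closed connected hyperhermitian manifold of real dimension $4n$, $n\geq2$, and let $\Omega$ be the $(2,0)$-form on $(M,I)$ associated with $g$. The metric is called HKT if $\partial\Omega=0$. Given a smooth q-real $(2,0)$-form $\chi$ and a real function $u$, put $\chi_u=\chi+\ddj u$. We study the equation of Krylov type
\begin{equation}\label{K}
\chi_u^k\wedge\Omega^{n-k}=\sum_{l=0}^{k-1}\alpha_l(x)\,\chi_u^l\wedge\Omega^{n-l},\qquad 2\leq k\leq n,
\end{equation}
with smooth real coefficients $\alpha_l$. Its background is as follows.

\begin{itemize}
\item Equations of this shape were introduced in $\mathbb R^n$ by Krylov \cite{Kr}, and Guan--Zhang \cite{GZ} noticed that $\alpha_{k-1}$ may change sign. On K\"ahler manifolds, Chen \cite{C21} solved the complex version under a cone condition. For constant coefficients there are now numerical criteria as well \cite{CNX,FLZZ,FM}.

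\item The most important case of \eqref{K} is the quaternionic Monge--Amp\`ere equation
\begin{equation}\label{MA}
\Omega_u^n=e^{f+b}\,\Omega^n,\qquad \Omega_u=\Omega+\ddj u>0,
\end{equation}
where $f$ is given and $b$ is an unknown constant. Alesker--Verbitsky \cite{AV10} conjectured that it has a smooth solution, with $b=0$, if $g$ is HKT, $(M,I)$ has a nowhere vanishing holomorphic $(2n,0)$-form $\Theta$, and
\begin{equation}\label{norm}
\int_M(e^f-1)\,\Omega^n\wedge\overline\Theta=0.
\end{equation}
This is the quaternionic analogue of the Calabi conjecture. The $C^0$ estimate is known on all HKT manifolds \cite{AV10,AS,Sr}. Smooth solutions were found by Alesker \cite{Al} in the flat hyperk\"ahler case, by Dinew--Sroka \cite{DS} on hyperk\"ahler manifolds, and by Gentili--Vezzoni \cite{GV26} on locally conformally hyperk\"ahler manifolds. The result closest to ours is due to Gentili--Trusiani--Vezzoni \cite{GTV}, who obtained a unique continuous solution on locally flat HKT manifolds.

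\item More general Hessian equations were treated in the flat hyperk\"ahler case in \cite{GZh}, and on hyperk\"ahler manifolds in \cite{GV24}. Chen \cite{C22} proved the $C^0$ estimate for Hessian quotient equations on HKT manifolds.
\end{itemize}

These existence results assume local flatness or a special compatible metric. The obstacle to a general second order estimate is explained in \cite{DS}: concavity absorbs only half of the bad third order term. This leads to the following question.

\begin{question}
Do \eqref{K} and \eqref{MA} have solutions when nothing is assumed about the hypercomplex structure? If so, do these solutions define smooth metrics anywhere?
\end{question}

Our main theorem answers both parts for \eqref{MA}. Viscosity solutions are defined in Section \ref{ell}.

\begin{theorem}\label{main}
Let $(M,I,J,K,g)$ be a closed connected hyperhermitian manifold and let $f\in C^\infty(M)$. There is exactly one pair $(u,b)\in C^0(M)\times\mathbb R$ with $\sup u=0$ which solves \eqref{MA} in the viscosity sense. It has the following properties.
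\begin{enumerate}
\item[(i)] $u$ is H\"older continuous.
\item[(ii)] There is a closed set $\Sigma\subset M$ of measure zero such that $u$ is smooth on $M\setminus\Sigma$ and solves \eqref{MA} classically there.
\item[(iii)] $u$ is a uniform limit of smooth functions $u_j$ with $\Omega_{u_j}>0$. For every such sequence, $\Omega_{u_j}^n\to e^{f+b}\Omega^n$ weakly in the sense of measures.
\item[(iv)] Under the hypotheses of the Alesker--Verbitsky conjecture, $b=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that $\Sigma$ is empty, so the conjecture in its smooth form is not settled here. By uniqueness, a smooth solution can only be the function $u$ above.
\end{remark}

Regularity almost everywhere is already enough for some geometric applications.

\begin{corollary}\label{cor}
Suppose that $g$ is HKT and that the canonical bundle of $(M,I)$ is holomorphically trivial.
\begin{enumerate}
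\item[(i)] There is a H\"older continuous $u$ such that $\Omega_u$ is a smooth, balanced, Chern--Ricci flat HKT metric on an open set of full measure.
\item[(ii)] The automorphisms of $(M,I,J,K)$ which preserve the class $\{\Omega+\ddj\phi:\phi\in C^\infty(M)\}$ form a relatively compact group. In particular, they are all isometries of one smooth HKT metric on $M$.
\end{enumerate}
\end{corollary}

To state the result for \eqref{K}, put $\beta_l=\binom nk\binom nl^{-1}\alpha_l$. In terms of the eigenvalues $\lambda$ of $\chi_u$, the equation reads $\sigma_k=\sum_{l<k}\beta_l\sigma_l$. Write $\Gamma_j=\{\sigma_1>0,\dots,\sigma_j>0\}$, and let $(\lambda|i)$ be $\lambda$ with its $i$-th entry removed.

\begin{definition}
As in \cite{C21}, the \emph{cone condition} holds if there is a smooth $\underline u$ such that, at every point, the eigenvalues $\lambda$ of $\chi_{\underline u}$ lie in $\Gamma_{k-1}$ and
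\begin{equation}\label{cone}
\sigma_{k-1}(\lambda|i)>\sum_{l=1}^{k-1}\beta_l\,\sigma_{l-1}(\lambda|i),\qquad 1\leq i\leq n.
\end{equation}
\end{definition}

\begin{assumption}\label{ass}
(i) Each of $\alpha_0,\dots,\alpha_{k-2}$ is either everywhere positive or identically zero, and at least one is positive.

(ii) There is a smooth $\overline u$ such that the eigenvalues of $\chi_{\overline u}$ lie in $\Gamma_{k-1}$ and satisfy $\sigma_k\leq\sum_{l<k}\beta_l\sigma_l$.
\end{assumption}

The sign of $\alpha_{k-1}$ is arbitrary. Condition (ii) replaces the integral inequality of \cite{C21}, since our forms need not be closed. Given (i), any smooth admissible solution of \eqref{K} can serve as both $\underline u$ and $\overline u$.

\begin{theorem}\label{krylov}
On any closed connected hyperhermitian manifold, the cone condition and Assumption \ref{ass} imply that, for some constant $b\leq0$, the equation
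\begin{equation}\label{Kb}
\sigma_k(\chi_u)=\sum_{l=0}^{k-2}\beta_l\,\sigma_l(\chi_u)+(\beta_{k-1}+b)\,\sigma_{k-1}(\chi_u)
\end{equation}
has a H\"older continuous viscosity solution.
\end{theorem}

We now describe the proofs. Solutions are constructed from a uniformly elliptic regularization. The $C^0$ estimate follows B\l ocki \cite{Bl} and Sz\'ekelyhidi \cite{Sz}. The H\"older estimate uses the two-point method of Ishii--Lions \cite{IL}, with the cone condition taking the place of uniform ellipticity.

The main work is Theorem \ref{main}(ii). By Savin's theorem \cite{Sav}, a solution is smooth near any point where it is twice differentiable. This is the basis of partial regularity for uniformly elliptic equations \cite{ASS}. For \eqref{MA}, however, the standard theory does not provide such points almost everywhere. We find them in three steps.

First, we prove a second order estimate for solutions whose oscillation is below a threshold that depends only on the background. It rests on a cancellation of curvature terms of the kind used in \cite{DS}, and it needs no help from the third order terms. Second, by the homogeneity of the determinant, a small multiple of $u$ on a small ball can be glued into such a problem on $M$. The penalization of Berman \cite{Be} then gives smooth functions $v$, close to $u$, with $\Omega_v>t\Omega$. Third, the mass of $(\Omega_v-t\Omega)^n$ is almost that of $\Omega_u^n$, and it lives where $v$ nearly touches $u$ from below. This forces near contact outside a set of measure $O(t)$, and near each such point the regular set has a definite density.

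Uniqueness follows from an energy argument inspired by Ko\l odziej--Nguyen \cite{KN}.

\section{Preliminaries}

\subsection{The quaternionic Hessian}

We let $I,J,K$ act on the left, with $IJ=K$. In a sum over $L$, the index runs through $1,I,J,K$. A symmetric bilinear form $A$ is \emph{Hermitian} if $A(L\cdot,L\cdot)=A$ for all $L$. It then has $n$ eigenvalues with respect to $g$, each of real multiplicity four. The symbols $\tr A$, $\det A$ and $\sigma_l(A)$ refer to these $n$ numbers.

The correspondence $g\mapsto\Omega$ extends linearly and identifies Hermitian forms with q-real $(2,0)$-forms. Under it, $A^l\wedge\Omega^{n-l}=\binom nl^{-1}\sigma_l(A)\,\Omega^n$. The operators $\partial$ and $\partial_J$ are anticommuting odd derivations of square zero on $(*,0)$-forms. We put $dV=\Omega^n\wedge\overline\Omega{}^n$.

Let $\nabla$ be the Obata connection, the torsion-free connection which preserves $I,J,K$. Its curvature $R(X,Y)$ commutes with $I,J,K$ and satisfies $R(LX,LY)=R(X,Y)$. Up to a positive constant, which we absorb into $\ddj$, the form $\ddj\phi$ corresponds to
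\[
H\phi(\xi,\eta)=\sum_L\nabla^2\phi(L\xi,L\eta).
\]
See \cite{AV10,DS,So} for these facts. We write $A[\phi]=\chi+H\phi$. The operator $\tr H$ is linear and uniformly elliptic, and has no zeroth order term.

\subsection{The ellipticity and concavity}\label{ell}

For \eqref{Kb}, let $\Gamma$ be the cone of Hermitian forms with eigenvalues in $\Gamma_{k-1}$, and set
\[
F(x,A)=\frac{\sigma_k}{\sigma_{k-1}}-\sum_{l=0}^{k-2}\beta_l(x)\frac{\sigma_l}{\sigma_{k-1}}-\beta_{k-1}(x).
\]
For \eqref{MA}, let $\Gamma$ be the positive cone, $\chi=g$, $\underline u=\overline u=0$ and $F=\log\det A-f(x)$. When constructing the solution we may assume $f\geq0$, by shifting $b$. Both equations become
\begin{equation}\label{F}
F(x,A[u])=b,\qquad A[u]\in\Gamma.
\end{equation}
Derivatives of $F$ in $x$ are taken with the eigenvalues fixed.

\begin{lemma}\label{struct}
In both cases the following hold.
\begin{enumerate}
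\item[(F1)] $\Gamma$ is a convex cone contained in $\{\tr A>0\}$. The function $F$ is smooth, concave and strictly elliptic on $\Gamma$, and tends to $-\infty$ at $\partial\Gamma$.
\item[(F2)] Where $|F|$ is bounded, $|\nabla_xF|$ is bounded and $\frac{d}{dt}F(x,A+tg)|_{t=0}$ has a positive lower bound.
\item[(F3)] $F(x,A[\overline u])\leq0$. There are $\delta_0,N_0>0$ such that $A[\underline u]-\delta_0g\in\Gamma$ and
\[
F(x,A[\underline u]-\delta_0g+P)\geq\delta_0\quad\text{whenever } P\geq0,\ \tr P\geq N_0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{MA} this is elementary. For \eqref{Kb}, concavity and strict ellipticity are proved in \cite{GZ} and \cite[Section 2.2]{C21}. The inequalities $\sigma_k/\sigma_{k-1}\leq C\sigma_1$ and $\sigma_l\geq c\,\sigma_{k-1}^{l/(k-1)}$ give the behaviour at $\partial\Gamma$. By \cite[Section 2.3]{C21}, $\sum_i\partial F/\partial\lambda_i\geq(n-k+1)/k$, and $\sigma_l/\sigma_{k-1}$ is bounded if $\beta_l>0$ and $|F|$ is bounded. This gives (F2).

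Let $\lambda$ be the eigenvalues of $A[\underline u]$. Condition \eqref{cone} says that $F(x,\lambda+te_i)$ has a positive limit as $t\to\infty$. By compactness and monotonicity, there are $\delta_0,T>0$ with $F(x,\lambda-\delta_0(1,\dots,1)+Te_i)\geq\delta_0$ for all $x$ and $i$. Adding $P\geq0$ decreases no eigenvalue, and it increases one of them by at least $T$ if $\tr P\geq nT$. This gives (F3).
\end{proof}

For an arbitrary Hermitian form $A$ and $s\in\mathbb R$, define $G=G(x,A,s)$ by
\[
F(x,A-Gg)=s.
\]
By (F1) and (F2), $G$ is well defined and smooth. It is concave and strictly elliptic in $A$, and $G(x,A+tg,s)=G(x,A,s)+t$. Its derivatives in $x$ and $s$ are bounded when $s$ is bounded.

\begin{definition}
A continuous function $u$ is a \emph{viscosity solution} of \eqref{F} if $G(x,A[\phi],b)\geq0$ whenever a $C^2$ function $\phi$ touches $u$ from above at $x$, and $G(x,A[\phi],b)\leq0$ whenever $\phi$ touches $u$ from below at $x$.
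\end{definition}

For \eqref{MA}, put $h=e^{f+b}$. The first condition says that $A[\phi]>0$ and $\det A[\phi]\geq h$ at $x$. The second says that $\det A[\phi]\leq h$ at $x$ if $A[\phi]>0$ there.

We use two known results on equations $\mathcal G(x,Du,D^2u)=0$ in the Euclidean unit ball $B_1$.

\begin{theorem}[Evans--Krylov--Safonov \cite{Saf}]\label{EK}
Let $\mathcal G(x,p,X)$ be concave and Lipschitz in $(p,X)$ and uniformly elliptic. Assume $|\mathcal G(x,0,0)|\leq N$ and
\[
|\mathcal G(x,p,X)-\mathcal G(y,p,X)|\leq N|x-y|(1+|p|+|X|).
\]
Then smooth solutions are bounded in $C^{2,\alpha}(B_{1/2})$, for some $\alpha>0$, in terms of $\sup|u|$ and the structure constants.
\end{theorem}

\begin{theorem}[Savin \cite{Sav}]\label{savin}
Let $\mathcal G$ be nondecreasing in $X$, with $\mathcal G(x,0,0)=0$. Assume that on $\{|p|,|X|\leq1\}$ it is uniformly elliptic and bounded in $C^2$. There is $c>0$, depending only on these bounds and the dimension, such that every viscosity solution with $|u|\leq c$ belongs to $C^{2,\alpha}(B_{1/2})$.
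\end{theorem}

\subsection{Some key lemmas}

For a field $A$ of Hermitian forms, put
\[
\mathcal DA(\xi,\eta)=\sum_L(\nabla^2_{L\xi,L\xi}A)(\eta,\eta).
\]

\begin{lemma}\label{sym}
If $A=H\phi$, then $\mathcal DA(\xi,\eta)=\mathcal DA(\eta,\xi)$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{curv}
\sum_LR(L\xi,L'L\xi)=0\quad(L'=I,J,K),\qquad \sum_LR(\eta,L\xi)L\xi=0.
\end{equation}
For $L'=I$ the first sum is $2R(\xi,I\xi)+2R(J\xi,K\xi)$. It vanishes because $R(J\xi,K\xi)=-R(J\xi,JI\xi)=-R(\xi,I\xi)$. The cases $L'=J,K$ are the same. The Bianchi identity gives
\[
R(\eta,\xi)\xi+R(\eta,I\xi)I\xi=IR(\xi,I\xi)\eta .
\]
Adding the same identity for $J\xi$ gives the second part of \eqref{curv}.

Let $T(X,Y,Z)=(\nabla_X\nabla^2\phi)(Y,Z)$. It is symmetric in $Y,Z$, and $T(X,Y,Z)-T(Y,X,Z)=-d\phi(R(X,Y)Z)$. We have
\[
\sum_L(\nabla_{L\xi}A)(L\xi,\eta)=\sum_{L,L'}T(L\xi,L'L\xi,L'\eta).
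\]
Fix $L'\neq1$. Since $L'$ permutes the vectors $\pm L\xi$, the sum over $L$ changes sign when the first two arguments of $T$ are exchanged. It therefore vanishes by the first part of \eqref{curv}. By the second part, the terms with $L'=1$ add up to $\sum_LT(\eta,L\xi,L\xi)$. Hence
\[
(\nabla_\eta A)(\xi,\xi)=\sum_L(\nabla_{L\xi}A)(L\xi,\eta).
\]
Differentiating this tensor identity gives
\[
\mathcal DA(\eta,\xi)=\sum_{L,L'}(\nabla^2_{L'\eta,L\xi}A)(L\xi,L'\eta).
\]
Thus $\mathcal DA(\eta,\xi)-\mathcal DA(\xi,\eta)$ equals
\[
-\sum_{L,L'}\Big(A\big(R(L'\eta,L\xi)L\xi,L'\eta\big)+A\big(L\xi,R(L'\eta,L\xi)L'\eta\big)\Big),
\]
which is zero by \eqref{curv}.
\end{proof}

The next lemma is a Chern--Levine--Nirenberg inequality; compare \cite{AV06}.

\begin{lemma}\label{CLN}
Let $O\subset M$ be open, and let $\Phi$ be a smooth $(2n-2m,2n)$-form with compact support in $O$. Let $v_2,\dots,v_m\in C^\infty(O)$ satisfy $|v_i|\leq N$ and $g+Hv_i\geq0$. Then for every $\phi\in C^\infty(O)$,
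\begin{equation}\label{cln1}
\Big|\int\ddj\phi\wedge\ddj v_2\wedge\dots\wedge\ddj v_m\wedge\Phi\Big|\leq C(N,\Phi)\sup_O|\phi|.
\end{equation}
If $v,v'$ satisfy the same hypotheses as the $v_i$, then for $0\leq t\leq1$ and $\zeta\in C_c^\infty(O)$,
\begin{equation}\label{cln2}
\Big|\int\zeta\big(\det((1-t)g+Hv)-\det(g+Hv')\big)dV\Big|\leq C(N,\zeta)\big(t+\sup_O|v-v'|\big).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$. The form $T=\ddj v_2\wedge\dots\wedge\ddj v_m$ is closed under $\partial$ and $\partial_J$. So the integral in \eqref{cln1} equals $\int\ddj(\phi T)\wedge\Phi=\int\phi T\wedge\Phi'$, where $\Phi'$ is obtained from $\Phi$ by the formal transpose of $\ddj$.

A product $S$ of $j$ nonnegative q-real forms satisfies $|S|\leq C\,S\wedge\Omega^{n-j}/\Omega^n$. Indeed, by multilinearity it suffices to check this for factors of rank one. In that case $S$ is a nonnegative multiple of $dz^1\wedge\dots\wedge dz^{2j}$ in a suitable adapted unitary frame. Writing $\ddj v_i=\Omega_{v_i}-\Omega$, we get
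\[
|T|\leq C\sum_{E\subset\{2,\dots,m\}}\Big(\bigwedge_{i\in E}\Omega_{v_i}\Big)\wedge\Omega^{n-|E|}/\Omega^n .
\]
Multiply by a cutoff equal to $1$ on the support of $\Phi$, integrate and expand. The induction hypothesis bounds every term, which proves \eqref{cln1}. To get \eqref{cln2}, expand both determinants and replace $v$ by $v'$ one factor at a time.
\end{proof}

We also need the Alexandrov--Bakelman--Pucci argument. Fix a finite atlas, and let $B_r(x_0)$ denote coordinate balls of radius $r\leq r_*$, where $r_*$ is small and fixed. For a continuous function $z$ on $\overline B_r(x_0)$ and $\kappa>0$, let $\mathcal C(z)$ be the set of points of $B_r(x_0)$ at which $z+\kappa|x-x_0|^2$ has a supporting affine function from below, on the whole ball, with slope at most $\kappa r/2$.

\begin{lemma}\label{ABP}
There is a constant $C_*$ with the following property. Let $z\in C^2(\overline B_r(x_0))$ satisfy $z\geq z(x_0)-\kappa r^2/4$. Then on $\mathcal C(z)$,
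\[
Hz\geq-C_*\kappa g,\qquad z\leq z(x_0)+\kappa r^2.
\]
If also $\tr Hz\leq N\kappa$ on $\mathcal C(z)$, then $|\mathcal C(z)|\geq c(N)\,r^{4n}$ with $c(N)>0$.
\end{lemma}

\begin{proof}
On $\mathcal C(z)$ we have $D^2z\geq-2\kappa$ and $|Dz|\leq3\kappa r$, which gives the first inequality. Evaluating the supporting function at $x_0$ gives the second. For $|p|<\kappa r/2$, the function $z+\kappa|x-x_0|^2-p\cdot(x-x_0)$ has an interior minimum. So the gradient of $z+\kappa|x-x_0|^2$ maps $\mathcal C(z)$ onto a set containing a ball of radius $\kappa r/2$. Its Jacobian matrix is nonnegative there and has trace at most $C(N+1)\kappa$. The area formula completes the proof.
\end{proof}

\section{$C^0$ estimate}

For $\ep>0$ put $A^\ep=A+\ep(\tr A)g$. We regularize \eqref{F} by
\begin{equation}\label{reg}
F(x,A^\ep[u])=s(x),\qquad A^\ep[u]\in\Gamma.
\end{equation}
This is equivalent to
\begin{equation}\label{regG}
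G(x,A[u],s(x))+\ep\tr A[u]=0,
\end{equation}
which is concave and uniformly elliptic. Since $\tr A^\ep[u]>0$, every solution satisfies
\begin{equation}\label{subh}
\tr A[u]>0,\qquad A^\ep[u]\geq A[u].
\end{equation}

\begin{lemma}\label{C0}
Smooth solutions of \eqref{reg} with $s\leq\delta_0/2$ satisfy $\osc u\leq C$, where $C$ is independent of $\ep$ and $s$.
\end{lemma}

\begin{proof}
Let $z=u-\underline u$ and normalize $\sup z=0$. By \eqref{subh}, $\tr Hz\geq-C$. The weak Harnack inequality \cite[Theorem 9.22]{GT}, applied along a chain of balls, gives $\int|z|^p\,dV\leq C$ for some $p>0$.

Apply Lemma \ref{ABP} at a minimum point $x_0$ of $z$, with $r=r_*$ and $\kappa=\delta_0/C_*$. On $\mathcal C(z)$ we have $A^\ep[u]=A[\underline u]-\delta_0g+P$ with $P\geq0$. By (F3), $\tr P\leq N_0$, so $\tr Hz\leq N_0$. Hence $z\leq\inf z+C$ on a set of measure at least $c>0$. The integral bound now controls $\inf z$.
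\end{proof}

\section{$C^2$ estimate}

This section concerns only the Monge--Amp\`ere operator. What matters below is that the threshold $\eta_0$ is independent of $\mu$ and of the derivatives of $\psi$.

\begin{proposition}\label{small}
There is $\eta_0=\eta_0(g)>0$ such that, for every $\mu>0$ and every $\psi\in C^\infty(M)$ with $\osc\psi\leq\eta_0$, the equation
\begin{equation}\label{pen}
\log\det(g+Hw)=\mu(w-\psi),\qquad g+Hw>0,
\end{equation}
has a smooth solution. The same $\eta_0$ can be used for all metrics in a $C^2$-compact family of hyperhermitian metrics.
\end{proposition}

\begin{proof}
Replace $\psi$ by $s\psi$, $0\leq s\leq1$. For $s=0$ the solution is $w=0$, and the linearized operator is always invertible. So it suffices to prove a priori estimates. In this proof $C_0$ depends only on $g$, $g^{-1}$, $\nabla g$ and $\nabla^2g$, while $C$ may also depend on $\mu$ and $\psi$.

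The maximum principle gives $\min s\psi\leq w\leq\max s\psi$. Thus $\tilde g=g+Hw$ has determinant in $[C^{-1},C]$, and
\[
\rho:=w-\min w+\eta_0\in[\eta_0,2\eta_0].
\]
Let $\Lambda$ be the maximum of $\tilde g(\xi,\xi)/(g(\xi,\xi)\sqrt\rho)$ over nonzero tangent vectors. Suppose it is attained at a $g$-unit vector $\xi$ at $x_0$. Extend $\xi$ by parallel transport along the $\nabla$-geodesics issuing from $x_0$. Choose $e_1,\dots,e_n$ at $x_0$ so that the vectors $Le_i$ form a $\tilde g$-orthonormal basis, and put
\[
\tilde\Delta\phi=\sum_iH\phi(e_i,e_i),\qquad \mathcal F=\sum_ig(e_i,e_i).
\]
Then $\tilde\Delta w=n-\mathcal F$.

Applying Lemma \ref{sym} to $Hw=\tilde g-g$, we find at $x_0$
\[
\tilde\Delta\big(\tilde g(\xi,\xi)\big)=\sum_i\mathcal D\tilde g(e_i,\xi)\geq\sum_i\mathcal D\tilde g(\xi,e_i)-C_0\mathcal F .
\]
Differentiate the equation twice along the geodesics in the directions $L\xi$, using parallel frames. The concavity of $\log\det$ gives
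\[
\sum_i\mathcal D\tilde g(\xi,e_i)\geq\mu\,(\tilde g-g-sH\psi)(\xi,\xi)-C_0\geq-C.
\]
On the other hand, let $q=g(\xi,\xi)$. At $x_0$, with norms taken in $\tilde g$,
\begin{align*}
\frac{\tilde\Delta(q\sqrt\rho)}{\sqrt\rho}
&=\tilde\Delta q+\frac{\langle dq,d\rho\rangle}{\rho}-\frac{|d\rho|^2}{4\rho^2}+\frac{n-\mathcal F}{2\rho}\\
&\leq\tilde\Delta q+|dq|^2+\frac{n-\mathcal F}{2\rho}
\leq C_0\mathcal F+\frac n{2\eta_0}-\frac{\mathcal F}{4\eta_0}.
\end{align*}
The function $\tilde g(\xi,\xi)-\Lambda q\sqrt\rho$ has a local maximum at $x_0$. We may assume that $\Lambda\sqrt\rho=\tilde g(\xi,\xi)\geq1$ there. The three inequalities then give
\[
0\leq C+2C_0\mathcal F+\frac n{2\eta_0}-\frac{\mathcal F}{4\eta_0}.
\]
Choose $\eta_0=1/(16C_0)$. Then $\mathcal F\leq C$ at $x_0$. Since $\det\tilde g\leq C$, it follows that $\Lambda\leq C$. Hence $C^{-1}g\leq\tilde g\leq Cg$ on $M$.

In particular $\tr Hw$ is bounded, so $w$ is bounded in $C^1$. Replace $\log\det$ by the infimum of its tangent affine functions at the forms between $C^{-1}g$ and $Cg$. This does not change the equation satisfied by $w$, and Theorem \ref{EK} applies. Schauder theory gives the higher estimates.
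\end{proof}

\section{The H\"older estimate}

\begin{lemma}\label{holder}
Let $u$ be a smooth solution of \eqref{reg} with $s$ equal to a constant $b\in[-N,\delta_0/2]$. Then $[u]_{C^\gamma}\leq C$, where $\gamma>0$ and $C$ are independent of $\ep$.
\end{lemma}

\begin{proof}
Replacing $\chi$ by $\chi_{\underline u}$, we may assume $\underline u=0$. By Lemma \ref{C0} we may also assume $0\leq u\leq D$ for a uniform constant $D$. Let $d$ be the Riemannian distance, and let $\omega$ be the modulus of continuity of $u$. We shall choose, in this order, large constants $C_1,C_2,\Lambda$ and a small constant $r_1$. For $r\leq r_1$ set
\[
\tau=\max\Big\{\frac{\omega(r)}{2(D+1)},\,C_2r\Big\}\leq\frac12,\qquad
\kappa=\frac\tau{C_1},\qquad m(d)=\kappa\log\Big(1+\frac{\Lambda d}r\Big).
\]
We claim that
\begin{equation}\label{Psi}
\Psi(x,y):=(1-\tau)u(x)-u(y)-m(d(x,y))\leq0\quad\text{if } d(x,y)\leq r.
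\end{equation}
This is clear on the diagonal. It holds for $d=r$ if $\log(1+\Lambda)\geq2C_1(D+1)$. So if it fails, $\Psi$ has a maximum at some $(x,y)$ with $0<d<r$.

Choose a local orthonormal frame adapted to $I,J,K$, with uniformly bounded derivatives, on a ball containing $x$ and $y$. Use it to identify Hermitian forms at the two points. For a unit vector $\xi\in\mathbb R^{4n}$, let $X_\xi$ be the vector field with constant components $\xi$. Then
\[
Hu(X_\xi,X_\xi)=\sum_LX_{L\xi}^2u+Y_\xi u,
\]
where $Y_\xi$ is a vector field with uniformly bounded derivatives.

For any such vector field $X$, the field $\hat X=(X,X)$ on $M\times M$ is tangent to the diagonal. Since $d^2$ is smooth and vanishes there to second order, $|\hat Xd|+|\hat X^2d|\leq Cd$. Therefore $|\hat Xm|+|\hat X^2m|\leq C\kappa$. From $\hat Y_\xi\Psi=0$ and $\hat X_\xi^2\Psi\leq0$ we get
\begin{equation}\label{par}
|Y_\xi u(y)-(1-\tau)Y_\xi u(x)|\leq C\kappa,\qquad X_\xi^2u(y)-(1-\tau)X_\xi^2u(x)\geq-C\kappa.
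\end{equation}

Next choose $\xi$ so that $X_\xi(x)$ is tangent to the geodesic from $x$ to $y$, and let $Z=(X_\xi,-X_\xi)$. Up to an error $O(d)$, the vector $Z$ is tangent to this geodesic at both ends, and so lies in the kernel of the Riemannian Hessian of $d$. That Hessian is $O(1/d)$. Hence $|Zd|=2+O(d)$ and $|Z^2d|\leq C$. For $r_1$ small, $Z^2\Psi\leq0$ gives
\begin{equation}\label{anti}
X_\xi^2u(y)-(1-\tau)X_\xi^2u(x)\geq\frac{3\kappa}{(d+r/\Lambda)^2}-\frac{C\kappa}{d+r/\Lambda}\geq\frac\kappa{4r^2}.
\end{equation}
By \eqref{par} and \eqref{anti}, the form $S=Hu(y)-(1-\tau)Hu(x)$ satisfies
\[
S\geq-C\kappa g,\qquad \tr S\geq\frac{\kappa}{4r^2}-C\kappa.
\]

Now write
\[
A[u](y)=(1-\tau)A[u](x)+\tau\big(\chi(x)-\delta_0g+P\big),
\]
where $P=\delta_0g+\tau^{-1}\big(S+\chi(y)-\chi(x)\big)$. If $C_1$ and $C_2$ are large, then $P\geq0$. If $r_1$ is small, then $\tr P\geq N_0$. The map $A\mapsto A^\ep$ is linear, and $A^\ep\geq A$ on $\Gamma$. So concavity and (F3) yield
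\[
F\big(x,A^\ep[u](y)\big)\geq(1-\tau)b+\tau\delta_0\geq b+\tau\delta_0/2 .
\]
By (F2), the left side is at most $F(y,A^\ep[u](y))+Cd\leq b+Cr$. This is a contradiction when $C_2$ is large, and \eqref{Psi} follows.

For $d\leq r/\Lambda$, \eqref{Psi} gives $u(x)-u(y)\leq\tau(D+1)$. Thus
\[
\omega(r/\Lambda)\leq\tfrac12\omega(r)+Cr\qquad(r\leq r_1).
\]
We may assume $\Lambda\geq4$. Iteration proves the lemma with $\gamma=\log2/\log\Lambda$.
\end{proof}

\section{The proof of the main theorems}

\subsection{Existence}\label{exist}

Fix a small $\ep>0$ and consider, for $0\leq t\leq1$,
\begin{equation}\label{path}
F(x,A^\ep[u_t])=(1-t)F(x,A^\ep[\overline u])+b_t,
\end{equation}
with unknown constant $b_t$. At $t=0$ the solution is $(\overline u,0)$. The linearized operator $\mathcal L$ has index zero. By the maximum principle, its kernel consists of the constants and its image does not contain $1$. Hence $(v,c)\mapsto\mathcal Lv-c$ is onto, and the set of solvable $t$ is open.

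At the maximum and minimum points of $u_t-\overline u$, ellipticity and (F3) give $-C\leq b_t\leq C\ep$. So the right side of \eqref{path} lies in $[-C,\delta_0/2]$, and Lemma \ref{C0} applies. Theorem \ref{EK} for \eqref{regG} and Schauder theory show that the set of solvable $t$ is closed.

At $t=1$ we obtain smooth solutions $(u_\ep,b_\ep)$, which we normalize by $\sup u_\ep=0$. By Lemma \ref{holder}, along a sequence $\ep\to0$ we have $b_\ep\to b\leq0$ and $u_\ep\to u$ uniformly, with $u\in C^\gamma(M)$. Passing to the limit in \eqref{regG}, we see that $u$ is a viscosity solution of \eqref{F}. This proves Theorem \ref{krylov}, as well as existence and (i) in Theorem \ref{main}.

From now on we consider only \eqref{MA}. We put $h=e^{f+b}$, and $\ep$ runs through the sequence just chosen.

\subsection{Smooth approximation}

In this subsection $u$ is any continuous viscosity solution of \eqref{MA}.

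\begin{lemma}\label{local}
Every point of $M$ is the centre of a coordinate ball $B$ with the following properties.
\begin{enumerate}
\item[(a)] For each $\delta>0$ there is $v\in C^\infty(B)$ with
\[
|v-u|\leq\delta,\qquad g+Hv>0,\qquad \det(g+Hv)\geq h-\delta.
\]
\item[(b)] For each $t\in(0,1/2)$ and $\delta>0$ there is $v\in C^\infty(B)$ with
\[
|v-u|\leq Ct,\qquad v\leq u+\delta,\qquad (1-t)g+Hv>0,
\]
and
\begin{equation}\label{contact}
\det((1-t)g+Hv)\leq h\,\mathbf 1_{\{v\geq u-\delta\}}+\delta.
\end{equation}
Here $C$ is independent of $t$ and $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take coordinates centred at the given point. The form $H|x|^2$ is positive near the origin, so there is a hyperhermitian metric $g_0$ on $M$ which equals $H|x|^2$ near the origin. Let $\eta_0$ be given by Proposition \ref{small} for the family $\{g_0+sg:0\leq s\leq1\}$. Fix $r$ such that $6r^2\leq\eta_0$ and $g_0=H|x|^2$ on $\overline B_{2r}$. Then fix $\tau\in(0,1)$ with
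\[
\tau(1+\sup|u|)\leq r^2/2,\qquad \tau^nh\leq\det g_0.
\]
All determinants are still taken with respect to $g$. We shall take $B=B_{r/2}$.

For $0\leq t<1/2$ put $g_t=g_0+\tau(1-t)g$; to avoid a clash at $t=0$, we denote this metric by $g'$, the value of $t$ being clear from the context. On $B_{2r}$ we have, for any $C^2$ function $v$,
\begin{equation}\label{scale}
g'+H(\tau v-|x|^2+2r^2)=\tau\big((1-t)g+Hv\big).
\end{equation}
Define
\[
U_t=\max\{\tau(1-t)u-|x|^2+2r^2,\ 0\}\quad\text{on } B_{2r},
\]
and $U_t=0$ elsewhere. The first entry of the maximum is positive on $B_r$ and negative on $\partial B_{2r}$. So $U_t$ is continuous on $M$, with $0\leq U_t\leq3r^2$ and $|U_t-U_0|\leq C\tau t$. A function $w$ which touches $U_t$ from above also touches one of the two entries from above. By \eqref{scale} and the choice of $\tau$, at such a point
\begin{equation}\label{subU}
\det(g'+Hw)\geq\tau^n(1-t)^nh.
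\end{equation}

Suppose now that $\psi_0$ is continuous with $\osc\psi_0\leq4r^2$, and that $h'>0$ is smooth. For large $\mu$, choose a smooth $\psi$ with $|\psi-\psi_0|\leq\mu^{-2}$. The function $\psi-\mu^{-1}\log(h'/\det g')$ has oscillation at most $\eta_0$. So Proposition \ref{small}, applied to $g'$, gives a smooth solution on $M$ of
\begin{equation}\label{w}
\det(g'+Hw)=h'e^{\mu(w-\psi)},\qquad g'+Hw>0.
\end{equation}
In both parts of the lemma we take $v=\tau^{-1}(w+|x|^2-2r^2)$. Then $v-u=\tau^{-1}(w-U_0)$ on $B$.

(a) Take $t=0$, $\psi_0=U_0$ and $h'=\tau^nh$. At a maximum point of $U_0-w$, \eqref{subU} and \eqref{w} give $w\geq\psi$. Hence $w\geq U_0-\mu^{-2}$ on $M$, and so $\det(g'+Hw)\geq\tau^nhe^{-2/\mu}$.

Let $\phi\geq U_0$ be any smooth function. At a maximum point of $w-\phi$ we have $\det(g'+Hw)\leq C(\phi)$. It follows that $w\leq\phi+C(\phi)/\mu$ on $M$. Thus $w\to U_0$ uniformly as $\mu\to\infty$, and (a) follows from \eqref{scale}.

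(b) Choose a smooth $\phi$ with $|\phi-U_0|<\tau t$. Choose also a smooth $\vartheta:M\to[-1,1]$ equal to $1$ on $\overline B$ and to $-1$ outside $B_r$. Put
\[
\phi_1=\phi+\tau t\vartheta,\qquad \psi_0=\min\{U_0,\phi_1\},\qquad Z=\{\phi_1\leq U_0\}.
\]
The closed set $Z$ contains $M\setminus B_r$ and is disjoint from $\overline B$. Moreover $|\psi_0-U_0|\leq2\tau t$. Take a smooth $h'\geq\tau^nh$ with $h'=\tau^nh$ on $B$ and $h'\geq\det(g'+H\phi_1)$ on $Z$.

At a maximum point of $w-\psi_0$ we have $\det(g'+Hw)\leq h'$. Indeed, if the point lies in $Z$, then $w-\phi_1$ has a maximum there. Otherwise it lies in $B_r$, and $u-v$ has a local minimum there. In that case \eqref{scale} and the viscosity inequality give
\[
\det(g'+Hw)\leq\tau^n\det(g+Hv)\leq\tau^nh.
\]
So $w\leq\psi$ at this point, and therefore $w\leq\psi_0+\mu^{-2}$ on $M$.

At a minimum point of $w-U_t$, \eqref{subU} gives $w\geq\psi-C(t)/\mu$. Hence $w\geq U_0-C\tau t$ on $M$ for large $\mu$. On $B$ we have now shown that
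\[
-Ct\leq v-u\leq\tau^{-1}\mu^{-2},\qquad \det((1-t)g+Hv)\leq h\,e^{\mu\tau(v-u)+1/\mu}.
\]
Taking $\mu$ large proves (b).
\end{proof}

\begin{lemma}\label{global}
There are smooth functions $u_j\to u$, converging uniformly on $M$, with $A[u_j]>0$ and $\det A[u_j]\geq h-1/j$. For any smooth $u_j\to u$ uniformly with $A[u_j]\geq0$, the measures $\det A[u_j]\,dV$ converge weakly to $h\,dV$.
\end{lemma}

\begin{proof}
We use Richberg's patching argument. Cover $M$ by finitely many balls $B_i'\Subset B_i$, with $B_i$ as in Lemma \ref{local}. Let $\zeta_i\in C_c^\infty(B_i)$ be cutoffs equal to $1$ on $B_i'$, and let $v_i$ be given by part (a). If $\delta$ is small compared with $t$, the functions $v_i'=(1-t)v_i+4\delta\zeta_i$ satisfy $A[v_i']\geq(1-t)A[v_i]$.

Near $\partial B_i$, some other $v_l'$ exceeds $v_i'$ by at least $2\delta$. So their regularized maximum \cite[Lemma I.5.18]{De}, with parameter less than $\delta$, is smooth on $M$. Its Hessian dominates a convex combination of the Hessians of the $v_i'$. By the concavity of $\det^{1/n}$, the corresponding determinant is at least $(1-t)^n(h-\delta)$. Letting $t,\delta\to0$ proves the first statement.

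For the second, let $\zeta\geq0$ be a test function supported in one $B_i$. Using \eqref{cln2} to compare $u_j$ with the functions of Lemma \ref{local}(a), we get
\[
\liminf\int\zeta\det A[u_j]\,dV\geq\int\zeta h\,dV.
\]
Comparison with the functions of part (b), as $t,\delta\to0$, gives the opposite inequality for the upper limit.
\end{proof}

This proves Theorem \ref{main}(iii).

\subsection{Uniqueness}

Let $(u,b)$ be the solution of Section \ref{exist}, and let $(v,b')$ be any other solution. Let $u_j,v_j$ be given by Lemma \ref{global}. If $b'>b$, then $\det A[v_j]>h$ for large $j$. This contradicts the viscosity inequality at a minimum point of $u-v_j$. By symmetry, $b=b'$. Put
\[
w=u-v-\min(u-v).
\]

We first show that $\{w=0\}$ has positive measure. Given a small $\delta>0$, choose $\ep$ and $j$ so that $|u_\ep-u|$, $|b_\ep-b|$, $|v_j-v|$ and $1/j$ are at most $\delta$. Apply Lemma \ref{ABP} to $z=u_\ep-(1-\delta)v_j$ at a minimum point, with $r=r_*$ and $\kappa=\delta/(2C_*)$. On $\mathcal C(z)$, by \eqref{subh},
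\[
A^\ep[u_\ep]=(1-\delta)A[v_j]+\delta P,\qquad P\geq g/2.
\]
The concavity of $\det^{1/n}$ gives
\[
e^{(f+b_\ep)/n}\geq(1-\delta)(h-\delta)^{1/n}+\delta(\det P)^{1/n}.
\]
So $\det P\leq C$, and hence $\tr Hz\leq\delta\tr P\leq C\delta$. It follows that $|\mathcal C(z)|\geq c$, with $c>0$ independent of $\delta$. Since $w\leq C\delta$ on $\mathcal C(z)$, letting $\delta\to0$ shows that $\{w=0\}$ has positive measure.

Now put
\[
w_j=u_j-v_j-\min(u-v),\qquad T_j=\sum_{l=0}^{n-1}\Omega_{u_j}^l\wedge\Omega_{v_j}^{n-1-l}\wedge\overline\Omega{}^n.
\]
For fixed small $\delta>0$ and large $j$, let $\phi_j=\log(w_j+\delta)$. Then
\[
H\phi_j=\frac{Hw_j}{w_j+\delta}-\Pi_j,\qquad \Pi_j=\sum_L(d\phi_j\circ L)^2.
\]
The Hermitian form $\Pi_j$ is nonnegative and has trace $|d\phi_j|^2$. Therefore
\[
\int_M\Pi_j\wedge T_j=\int_M\frac{\det A[u_j]-\det A[v_j]}{w_j+\delta}\,dV-\int_M\ddj\phi_j\wedge T_j .
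\]
The first term on the right tends to zero by Lemma \ref{global}. The second is bounded by $C|\log\delta|$, by \eqref{cln1} with $O=M$. All summands of $\Pi_j\wedge T_j$ are nonnegative. Keeping only the one with $l=n-1$, we find
\[
\Pi_j\wedge T_j\geq\frac{\det A[u_j]}{n\tr A[u_j]}\,|d\phi_j|^2\,dV.
\]
Since $\det A[u_j]\geq c$ and $\int\tr A[u_j]\,dV\leq C$, the Cauchy--Schwarz inequality gives
\[
\limsup_j\int_M|d\phi_j|\,dV\leq C|\log\delta|^{1/2}.
\]
By the Poincar\'e inequality, $\log(w+\delta)$ is within $C|\log\delta|^{1/2}$ of a constant in $L^1$.

If $w\not\equiv0$, then $\{w=0\}$ and some set $\{w\geq a\}$ with $a>0$ both have positive measure. The $L^1$ distance from $\log(w+\delta)$ to the constants is then at least $c|\log\delta|$. This is impossible as $\delta\to0$. Hence $u-v$ is constant.

\subsection{Partial regularity}

Call a point \emph{regular} if $u$ is smooth near it, and let $\Sigma$ be the closed set of all other points.

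\begin{lemma}\label{ae}
On a coordinate ball, let $\underline v\leq u$ be the sum of a convex function and a smooth function. Then almost every point of $E=\{\underline v=u\}$ is regular.
\end{lemma}

\begin{proof}
By the theorems of Lebesgue and Alexandrov, it suffices to consider a density point of $E$ at which $\underline v$ has a second order Taylor polynomial $Q$. Take this point as the origin, and put $z=u-Q$. Then $z\geq-o(|x|^2)$, and $z\leq o(|x|^2)$ on $E$.

By \eqref{subh}, $\tr H(u_\ep-Q)\geq-C$. The local maximum principle \cite[Theorem 9.20]{GT} gives, in the limit $\ep\to0$,
\[
z(y)\leq Cs^{-4n}\int_{B_s(y)}z_++Cs^2.
\]
Let $m(r)=r^{-2}\sup_{B_r}z_+$. Fix $a\in(0,1/2)$ and take $y\in B_{r/2}$, $s=ar$. Splitting the integral over $E$ and its complement, we obtain, as $r\to0$,
\[
m(r/2)\leq Ca^{-4n}\frac{|B_r\setminus E|}{|B_r|}\,m(r)+Ca^2+o(1).
\]
The coefficient of $m(r)$ is at most $1/2$ for small $r$. So $\limsup_{r\to0} m(r)\leq Ca^2$. Since $a$ is arbitrary, $u=Q+o(|x|^2)$.

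Write the equation $G(x,A[u],b)=0$ in coordinates as $\mathcal G(x,Du,D^2u)=0$. Let $Q=\ell+Q_2$, with $\ell$ affine and $Q_2$ homogeneous. Testing with $Q\pm\delta|x|^2$ and letting $\delta\to0$, we get $\mathcal G(0,D\ell,D^2Q_2)=0$. The functions $u^{(r)}(x)=r^{-2}(u-\ell)(rx)$ converge uniformly to $Q_2$ on $B_1$. They are viscosity solutions for the operators
\[
\mathcal G_r(x,p,X)=\mathcal G(rx,D\ell+rp,X).
\]
These operators depend smoothly on $r$, including at $r=0$, and are strictly elliptic. The implicit function theorem for the Dirichlet problem on $B_1$ gives classical solutions $Q^{(r)}$ of $\mathcal G_r=0$ with $Q^{(r)}\to Q_2$ in $C^5(\overline B_1)$.

For small $r$, Theorem \ref{savin} applies to $u^{(r)}-Q^{(r)}$ and the operator $\mathcal G_r(x,DQ^{(r)}+p,D^2Q^{(r)}+X)$. So $u$ is $C^{2,\alpha}$ near the origin, and hence smooth by Schauder theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
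Let $B$ be a ball as in Lemma \ref{local}, and let $0\leq\zeta\in C_c^\infty(B)$. Fix $t\in(0,1/2)$. For $\delta>0$, let $v$ be given by Lemma \ref{local}(b), and put $E_\delta=\{v\geq u-\delta\}$. By Lemma \ref{global}, \eqref{cln2} and \eqref{contact},
\[
\int\zeta h\,dV\leq\int\zeta\det((1-t)g+Hv)\,dV+Ct\leq\int_{E_\delta}\zeta h\,dV+C(t+\delta).
\]
Thus, with $C$ independent of $t$ and $\delta$,
\begin{equation}\label{most}
\int_{B\setminus E_\delta}\zeta h\,dV\leq C(t+\delta).
\end{equation}

Set $\kappa=t/(2C_*)$ and $r=4\sqrt{\delta/\kappa}$. Let $x_0\in E_\delta\cap\operatorname{supp}\zeta$. For small $\delta$ we have $\overline B_r(x_0)\subset B$ and $r\leq r_*$. We claim that
\begin{equation}\label{dens}
|B_r(x_0)\setminus\Sigma|\geq c(t)\,r^{4n},
\end{equation}
where $c(t)>0$ is independent of $\delta$ and $x_0$.

Indeed, $u-v\geq-\delta$ on $B$ and $(u-v)(x_0)\leq\delta$. So for small $\ep$, the function $z_\ep=u_\ep-v$ satisfies
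\[
z_\ep\geq z_\ep(x_0)-4\delta=z_\ep(x_0)-\kappa r^2/4.
\]
On $\mathcal C(z_\ep)$, Lemma \ref{ABP} and \eqref{subh} give
\[
A^\ep[u_\ep]\geq A[u_\ep]\geq A[v]-\tfrac t2g\geq\tfrac t2g.
\]
Since $\det A^\ep[u_\ep]\leq C$ and $\tr A[v]>0$, it follows that $\tr Hz_\ep\leq Ct^{1-n}$ there. This bound does not involve the derivatives of $v$. Hence $|\mathcal C(z_\ep)|\geq c(t)r^{4n}$.

The set of points lying in infinitely many of the $\mathcal C(z_\ep)$ has measure at least $c(t)r^{4n}$. By uniform convergence it is contained in $\mathcal C(u-v)$. On the latter set, $u-v+\kappa|x-x_0|^2$ agrees with its convex envelope. By Lemma \ref{ae}, almost every point of $\mathcal C(u-v)$ is regular. This proves \eqref{dens}.

Now let $\delta\to0$ with $t$ fixed, so that $r\to0$. By the Lebesgue density theorem, the set of $x_0\in\Sigma\cap\operatorname{supp}\zeta$ which satisfy \eqref{dens} has measure tending to zero. So $\int_{\Sigma\cap E_\delta}\zeta h\,dV\to0$, and \eqref{most} gives
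\[
\int_\Sigma\zeta h\,dV\leq Ct.
\]
Since $t$, $\zeta$ and the centre of $B$ are arbitrary, $\Sigma$ has measure zero.
\end{proof}

\subsection{The case of trivial canonical bundle}

Assume that $g$ is HKT and that $\Theta$ is a holomorphic trivialization of the canonical bundle. By a theorem of Verbitsky \cite{V07}, recalled in \cite[Section 1]{AV10}, we may multiply $\Theta$ by a constant so that $\Theta=e^{f_0}\Omega^n$ with $f_0$ real.

\begin{proof}[Proof of Theorem \ref{main}(iv)]
For $u_j$ as in Lemma \ref{global}, the form $\Omega_{u_j}^n-\Omega^n$ is $\partial$-exact. Stokes' theorem gives $\int\Omega_{u_j}^n\wedge\overline\Theta=\int\Omega^n\wedge\overline\Theta$. In the limit,
\[
e^b\int_Me^f\,\Omega^n\wedge\overline\Theta=\int_M\Omega^n\wedge\overline\Theta>0.
\]
So \eqref{norm} forces $b=0$. The proof of Theorem \ref{main} is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
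Apply Theorem \ref{main} with $f=f_0$. On $M\setminus\Sigma$, the HKT metric $\tilde g=g+Hu$ has holomorphic volume form $\Omega_u^n=e^b\Theta$. It is therefore Chern--Ricci flat, and it is balanced by \cite{V09}. This proves (i).

Let $\varphi$ be an automorphism with $\varphi^*\Omega=\Omega+\ddj\phi$. The form $\varphi^*\Theta$ is a positive constant multiple of $\Theta$. Integrating $\Theta\wedge\overline\Theta$ shows that the constant is $1$. Thus $\phi+u\circ\varphi$ solves the same equation as $u$, and by uniqueness it differs from $u$ by a constant. So $\varphi$ preserves $M\setminus\Sigma$ and $\tilde g$.

Choose a compact set $Y\subset M\setminus\Sigma$ carrying more than half of the invariant measure $\Theta\wedge\overline\Theta$. Then $\varphi(Y)\cap Y\neq\emptyset$. Hence $\varphi$ maps some element of the compact set of oriented $\tilde g$-orthonormal frames over $Y$ back into that set.

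The automorphism group of $(M,I,J,K)$ acts properly on the oriented frame bundle. Indeed, it is a closed group of isometries of the metric defined by the canonical parallelism of $\nabla$; see \cite[Chapters I and II]{Ko}. So the maps $\varphi$ form a relatively compact group. Averaging $\Omega$ over its closure gives a smooth invariant HKT metric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alesker, \emph{Solvability of the quaternionic Monge--Amp\`ere equation on compact manifolds with a flat hyperK\"ahler metric}, Adv. Math. 241 (2013).

\bibitem{AS} S. Alesker and E. Shelukhin, \emph{A uniform estimate for general quaternionic Calabi problem}, Adv. Math. 316 (2017).

\bibitem{AV06} S. Alesker and M. Verbitsky, \emph{Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry}, J. Geom. Anal. 16 (2006).

\bibitem{AV10} S. Alesker and M. Verbitsky, \emph{Quaternionic Monge--Amp\`ere equation and Calabi problem for HKT-manifolds}, Israel J. Math. 176 (2010).

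\bibitem{ASS} S. Armstrong, L. Silvestre and C. Smart, \emph{Partial regularity of solutions of fully nonlinear, uniformly elliptic equations}, Comm. Pure Appl. Math. 65 (2012).

\bibitem{Be} R. Berman, \emph{From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. 291 (2019).

\bibitem{Bl} Z. B\l ocki, \emph{On uniform estimate in Calabi--Yau theorem}, Sci. China Ser. A 48 (2005).

\bibitem{CNX} G. Chen, S. Nie and Y. Xu, \emph{A numerical criterion for complex Hessian type equations on projective manifolds}, arXiv:2608.03815.

\bibitem{C21} L. Chen, \emph{Hessian equations of Krylov type on K\"ahler manifolds}, arXiv:2107.12035.

\bibitem{C22} L. Chen, \emph{$C^0$ estimates for Hessian quotient equations on HKT manifolds}, arXiv:2204.03813.

\bibitem{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

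\bibitem{DS} S. Dinew and M. Sroka, \emph{On the Alesker--Verbitsky conjecture on hyperK\"ahler manifolds}, Geom. Funct. Anal. 33 (2023).

\bibitem{FM} H. Fang and B. Ma, \emph{Spectral G\aa rding elliptic equations}, arXiv:2610.15434.

\bibitem{FLZZ} J. Fu, X. Li, D. Zhang and Z. Zhang, \emph{Nakai--Moishezon type criteria for Hessian type equations on compact K\"ahler manifolds}, arXiv:2609.40238.

\bibitem{GTV} G. Gentili, A. Trusiani and L. Vezzoni, \emph{Continuous solutions to the quaternionic Monge--Amp\`ere equation on locally flat HKT manifolds}, arXiv:2609.21528.

\bibitem{GV24} G. Gentili and L. Vezzoni, \emph{Fully non-linear elliptic equations on compact hyperk\"ahler manifolds}, arXiv:2409.00420.

\bibitem{GV26} G. Gentili and L. Vezzoni, \emph{HKT geometry on locally conformally hyperk\"ahler manifolds}, arXiv:2610.07897.

\bibitem{GZh} G. Gentili and J. Zhang, \emph{Fully nonlinear elliptic equations on compact manifolds with a flat hyperK\"ahler metric}, arXiv:2112.12934.

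\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GZ} P. Guan and X. Zhang, \emph{A class of curvature type equations}, Pure Appl. Math. Q. 17 (2021).

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

\bibitem{Ko} S. Kobayashi, \emph{Transformation groups in differential geometry}, Springer, 1972.

\bibitem{KN} S. Ko\l odziej and N. C. Nguyen, \emph{Stability and regularity of solutions of the Monge--Amp\`ere equation on Hermitian manifolds}, Adv. Math. 346 (2019).

\bibitem{Kr} N. V. Krylov, \emph{On the general notion of fully nonlinear second-order elliptic equations}, Trans. Amer. Math. Soc. 347 (1995).

\bibitem{Saf} M. V. Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Math. USSR-Izv. 33 (1989).

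\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).

\bibitem{So} A. Soldatenkov, \emph{Holonomy of the Obata connection on $SU(3)$}, Int. Math. Res. Not. (2012).

\bibitem{Sr} M. Sroka, \emph{The $C^0$ estimate for the quaternionic Calabi conjecture}, Adv. Math. 370 (2020).

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018).

\bibitem{V07} M. Verbitsky, \emph{Hypercomplex manifolds with trivial canonical bundle and their holonomy}, Amer. Math. Soc. Transl. Ser. 2, 221 (2007).

\bibitem{V09} M. Verbitsky, \emph{Balanced HKT metrics and strong HKT metrics on hypercomplex manifolds}, Math. Res. Lett. 16 (2009).

\end{thebibliography}

\end{document}
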